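\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\Co}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\id}{{\rm id}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{C}[Th]{Corollary}
\newtheorem{Proposition}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{R}[Th]{Remark}
\theoremstyle{plain}
\newtheorem*{Prob}{Problem}

\begin{document}

\title[Piecewise Linear Curves Are Universal]{Piecewise Linear Curves Are Universal in the Center Problem for Abel Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every connected piecewise linear curve through the origin is universal in the center problem for the Abel equation $\frac{dv}{dt}=a_1v^2+a_2v^3$, and likewise for equations of any finite degree in $v$. In particular, an equation with piecewise constant coefficients has a center only if all iterated integrals of its coefficients vanish. The reason is that flows of nonproportional polynomial vector fields vanishing to order at least two at the origin generate their free product. One parabolic arc is enough to destroy universality. We also show that every Lipschitz triangulable plane curve becomes universal after an arbitrarily small real analytic deformation, and that there are polynomial universal curves with fundamental group of any finite rank. This solves three problems of A.~Brudnyi.
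\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the center problem for the equation
\begin{equation}\label{eq1}
\frac{dv}{dt}=\sum_{i=1}^N a_i v^{i+1},\qquad a=(a_1,\dots,a_N)\in L^\infty([0,T];\RR^N),
\end{equation}
which for $N=2$ is the Abel equation. Its {\em first return map} sends a small initial value $r=v(0)$ to $v(T)$. This map belongs to the group $G_c[[r]]$ of convergent series
\[
P(a)(r)=r+\sum_{i=1}^\infty c_i(a)\,r^{i+1}
\]
under composition, and \eqref{eq1} has a {\em center} if $P(a)=\id$. By \cite{B1}, $c_i(a)$ is a linear combination, with coefficients independent of $a$, of the iterated integrals
\begin{equation}\label{eq2}
I_{i_1,\dots,i_k}(a):=\int_{0\le s_1\le\dots\le s_k\le T}a_{i_1}(s_1)\cdots a_{i_k}(s_k)\,ds_1\cdots ds_k
\end{equation}
with $i_1+\dots+i_k=i$. A center is {\em universal} if all integrals \eqref{eq2} vanish. Other centers exist, even for $N=2$ and polynomial coefficients, see \cite{GGS, G}.

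The coefficients of \eqref{eq1} are encoded by the Lipschitz path $\tilde A(t):=\int_0^t a(s)\,ds$. Let $\Gamma\subset\RR^N$ be a compact connected curve containing the origin. We assume that it is {\em Lipschitz triangulable}, that is, a finite graph whose open edges are Lipschitz and locally bi-Lipschitz arcs. Following Brudnyi \cite{B6}, we call $\Gamma$ {\em universal} if every center of an equation \eqref{eq1} with $\tilde A([0,T])\subset\Gamma$ is universal. For $N=2$ we have the following criterion, see \cite[Th.\,2.1]{B6}, which rests on \cite{B2}:\smallskip

{\em The first return map along a closed Lipschitz path in $\Gamma$ based at $0$ depends only on its homotopy class. The curve $\Gamma$ is universal if and only if the resulting homomorphism $\hat P_\Gamma:\pi_1(\Gamma)\to G_c[[r]]$ is injective.}\smallskip

Curves made of finitely many segments parallel to the coordinate axes are universal by \cite{B4}, where this is deduced from Cohen's theorem \cite{Co} that translations and positive rational powers generate their free product. (Cohen's work builds on that of White \cite{W} and was extended by Panazzolo \cite{Pa}.) Plane curves with cyclic fundamental group are universal as well, and so are certain curvilinear lattices with algebraically independent parameters, see \cite{B5, B6}. The main theorem of \cite{B6} says that a piecewise linear plane curve is a {\em limit} of universal curves of the same homotopy type. Problem~3 of that paper, a case of a question from \cite{B3}, asks whether the curve is {\em itself} universal.

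We answer this affirmatively, for all $N$ and with no genericity assumption, and show that the answer becomes negative for piecewise quadratic curves. We then solve Problems~4 and~5 of \cite{B6}, on Lipschitz embeddings and on polynomial universal curves.

The main tool is an algebraic independence statement, Proposition \ref{chain}. Its proof uses Ax's method of closed differential forms \cite{Ax}. The role of forms that are neither exact nor logarithmic goes back to Rosenlicht \cite{R}, see also \cite{HI, NPT}. Those papers treat solutions of autonomous equations with a common time. Here the method is applied to a chain of correspondences in which the form changes from one step to the next.

Section 2 contains the statements of the results and an open problem, and Section 3 contains the proofs.

\section{Formulation of Main Results}
\subsection{Compositions of Flows and Piecewise Linear Curves}
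For a polynomial $f\in v^2\Co[v]$ let $\varphi_f\in G_c[[r]]$ be the time-one map of the equation $\frac{dv}{dt}=f(v)$. (In this subsection the series may have complex coefficients.) Our main result is

\begin{Th}\label{main}
Let $f_1,\dots,f_n\in v^2\Co[v]$, $n\ge1$, be nonzero polynomials such that $f_j/f_{j+1}$ is nonconstant for $1\le j<n$. Then
\[
W:=\varphi_{f_n}\circ\cdots\circ\varphi_{f_1}\ne\id .
\]
Moreover, $W$ is an algebraic function if and only if all $f_j$ are monomials.
\end{Th}

Thus the one-parameter groups $\{\varphi_{tf}\}_{t\in\Co}$, one for each line in $v^2\Co[v]$, generate their free product. Embeddings of free products into groups of power series were obtained in \cite{B7, CCGS} by generic conjugation of the factors. In Theorem \ref{main} the factors are prescribed.

\begin{C}\label{pl}
Let $\Gamma\subset\RR^N$ be a connected finite union of segments containing the origin. For an equation \eqref{eq1} with $\tilde A([0,T])\subset\Gamma$ the following are equivalent:
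\begin{itemize}
\item[(a)] the equation has a center;
\item[(b)] the path $\tilde A$ is closed and contractible in $\Gamma$;
\item[(c)] the equation has a universal center.
\end{itemize}
In particular, $\Gamma$ is universal, and all centers of equations \eqref{eq1} with piecewise constant coefficients are universal.
\end{C}

For $N=2$ these results solve Problems 3 and 3$'$ of \cite{B6}. In this case our proof is self-contained and does not use Cohen's theorem. For $N\ge3$ we use that theorem, through \cite{B4}, for compositions in which all $f_j$ are monomials.

\subsection{Sharpness}
From now on the curves lie in $\RR^2$. Corollary \ref{pl} fails as soon as one curved arc is allowed.

\begin{Proposition}\label{parabola}
The union of the arc $\{(t,-t^2):|t|\le2\}$ and its two chords $[-1,1]\times\{-1\}$ and $[-2,2]\times\{-4\}$ is not universal. It carries a nonuniversal center of an Abel equation with piecewise affine coefficients.
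\end{Proposition}

The fundamental group of this curve has rank $2$, which is the least possible by \cite[Prop.\,2.2]{B6}.

\begin{R}
Theorem \ref{main} does not extend to rational vector fields. Passing to the coordinate $x=1/v$, one checks that $\varphi_{v^2}\circ\varphi_{v^3}\circ\varphi_{-v^2}$ is the time-one map of the field $v^3/(1+v)$.
\end{R}

\subsection{Analytic Deformations of Lipschitz Triangulable Curves}
Let $I$ denote the identity map of $\RR^2$.

\begin{Th}\label{deform}
Let $\Gamma\subset\RR^2$ be a connected Lipschitz triangulable curve containing the origin. There is a real analytic map $V:\RR^2\to\RR^2$ with $V(0)=0$, bounded together with each of its derivatives, such that $(I+\lambda V)(\Gamma)$ is universal for all sufficiently small $\lambda\in\RR$ outside a countable set.
\end{Th}

For small $\lambda$ the map $I+\lambda V$ is an analytic diffeomorphism of the plane, so this solves Problem~4 of \cite{B6}. It also strengthens the approximation results \cite[Th.\,2.7, Cor.\,2.8]{B6}. As $\lambda\to0$, the deformed curves converge to $\Gamma$ in length and in the Hausdorff metric. They are ambient isotopic to $\Gamma$, with the same orders of vertices and the same smoothness of edges. Hence any curve with the geometric properties required in \cite{B6} can be made universal without losing them.

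\subsection{Polynomial Universal Curves}
Identify with $\RR^{2d}$ the space of polynomial paths $\tilde A:[0,1]\to\RR^2$ of degree at most $d$ with $\tilde A(0)=0$. Let $\mathcal O_{m,d}$ be the open set of immersions whose self-intersections are exactly $m$ transversal double points, all with parameters in $(0,1)$. The image of such a path is Lipschitz triangulable, and its fundamental group is the free group $F_m$ of rank $m$.

\begin{Th}\label{poly}
Let $m\ge1$ and $d\ge 4m+2$. Then $\mathcal O_{m,d}\neq\emptyset$, and the paths in $\mathcal O_{m,d}$ whose images are not universal form a meager set of Lebesgue measure zero.
\end{Th}

This answers both the analytic and the polynomial question of \cite[Problem 5]{B6}, for every $m$. The bound on $d$ comes from an auxiliary integrable equation used in the proof, and we have not been able to remove it.

\begin{Prob}
Is it true that, for every $d$, almost every polynomial path of degree at most $d$ has a universal image?
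\end{Prob}

\section{Proofs}
\subsection{An Algebraic Independence Result}
Let $\mathcal M$ be the field of germs of meromorphic functions of $r$ at $0\in\Co$. Algebraic dependence is understood over $\Co$. For a finitely generated subfield $K\subset\mathcal M$ containing $\Co$, let $\Omega_K$ be the $K$-space of K\"ahler differentials of $K$ over $\Co$. Its dimension is ${\rm tr.deg}\,K$. If this dimension is $1$, the natural map $\Omega_K\to\mathcal M\,dr$ is injective. The next fact is standard, cf.\ \cite{Ax, R}.

\begin{Lm}\label{split}
Let $H\in K$, $F_i\in K^*$ and $\kappa_i\in\Co$. If $dH+\sum_i \kappa_i\,dF_i/F_i=0$ in $\Omega_K$, then $dH=0$.
\end{Lm}
\begin{proof}
A nonconstant $H$ has a pole along a prime divisor of a normal projective model of $K$. Along this divisor $dH$ has a pole of order at least $2$, while each $dF_i/F_i$ has at most a simple pole.
\end{proof}

By partial fractions, a rational $1$-form on the Riemann sphere is uniquely a sum
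\[
\omega=dH_\omega+\lambda_\omega,\qquad \lambda_\omega=\sum_i \frac{\kappa_i\,dx}{x-x_i},
\]
of an {\em exact part}, with $H_\omega$ rational, and a {\em logarithmic part}. We call $\omega$ {\em mixed} if both parts are nonzero. Then $R_\omega:=dH_\omega/\lambda_\omega$ is a nonconstant rational function. We write $\omega(u)$ for the pullback of $\omega$ by $u\in\mathcal M\setminus\Co$. If $\alpha,\beta$ are mixed, $u,w\in\mathcal M\setminus\Co$ are algebraically dependent and $\alpha(u)=\beta(w)$ in $\mathcal M\,dr$, then Lemma \ref{split} gives
\begin{equation}\label{parts}
H_\alpha(u)-H_\beta(w)\in\Co,\qquad \lambda_\alpha(u)=\lambda_\beta(w),\qquad R_\alpha(u)=R_\beta(w).
\end{equation}

\begin{Proposition}\label{chain}
Let $\alpha_j,\beta_j$ be mixed forms and $u_j,w_j\in\mathcal M\setminus\Co$, $1\le j\le n$. Suppose that
\begin{itemize}
\item[(i)] for each $j$, the germs $u_j,w_j$ are algebraically independent and $\alpha_j(u_j)=\beta_j(w_j)$ in $\mathcal M\,dr$;
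\item[(ii)] for each $j<n$, the germs $w_j,u_{j+1}$ are algebraically dependent and the ratio $\beta_j(w_j)/\alpha_{j+1}(u_{j+1})$ is nonconstant.
\end{itemize}
Then $u_1,w_1,w_2,\dots,w_n$ are algebraically independent.
\end{Proposition}
\begin{proof}
We use induction on $n$. The case $n=1$ is (i), so let $n\ge2$. Put $z_0:=u_1$ and $z_j:=w_j$, and let $K$ be generated by the fields
\[
K_0:=\Co(u_1),\qquad K_j:=\Co(w_j,u_{j+1})\quad(1\le j<n),\qquad K_n:=\Co(w_n),
\]
each of transcendence degree $1$. By the induction hypothesis $u_2,w_2,\dots,w_n$ are independent, hence so are $z_1,\dots,z_n$. Assume that $z_0,\dots,z_n$ are dependent. Then $dz_1,\dots,dz_n$ is a basis of $\Omega_K$.

The derivation $D:=d/du_1$ of $\mathcal M$ has field of constants $\Co$. It preserves $K$: we have $Du_1=1$, condition (i) gives $Dw_j\in K\cdot Du_j$, and condition (ii) gives $Du_{j+1}\in K\cdot Dw_j$. Consider the closed forms
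\[
\eta_j:=\beta_j(w_j)-\alpha_j(u_j)\in\Omega_K,\qquad 1\le j\le n.
\]
By (i) they lie in the kernel of the contraction $\iota_D:\Omega_K\to K$, which has dimension $n-1$. So there is a nontrivial relation $\sum_j m_j\eta_j=0$ over $K$. Choose one with the fewest nonzero coefficients, one of which is $1$. The Lie derivative $d\iota_D+\iota_Dd$ annihilates each $\eta_j$. Applying it gives the shorter relation $\sum_j (Dm_j)\eta_j=0$, and therefore all $m_j\in\Co$.

Rewrite the relation as $\sigma_0+\dots+\sigma_n=0$, where
\begin{gather*}
\sigma_0:=-m_1\alpha_1(u_1),\qquad \sigma_n:=m_n\beta_n(w_n),\\
\sigma_j:=m_j\beta_j(w_j)-m_{j+1}\alpha_{j+1}(u_{j+1})\quad(1\le j<n).
\end{gather*}
Write $\sigma_j=e_j\,dz_j+l_j\,dz_j$ with $e_j,l_j\in K_j$, where the first term comes from the exact parts of the forms and the second from their logarithmic parts. By Lemma \ref{split},
\begin{equation}\label{two}
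\sum_{j=0}^n e_j\,dz_j=0,\qquad \sum_{j=0}^n l_j\,dz_j=0.
\end{equation}
Since $dz_1,\dots,dz_n$ is a basis, a linear relation among $dz_0,\dots,dz_n$ is determined by its coefficient at $dz_0$.

If $m_1=0$, then $e_0=l_0=0$. Hence all $\sigma_j$ vanish, and successively $m_2=\dots=m_n=0$, which is impossible. So $m_1\neq0$, and $e_0=R\,l_0$ with $R:=R_{\alpha_1}(u_1)\in K_0\setminus\Co$. Comparing the two relations \eqref{two}, we get $e_1=R\,l_1$. But $R\notin K_1$, because $u_1$ and $w_1$ are independent. Therefore $e_1=l_1=0$, that is, $m_1\beta_1(w_1)=m_2\alpha_2(u_2)$. This contradicts (ii).
\end{proof}

\subsection{Piecewise Linear Curves}
\begin{proof}[Proof of Theorem \ref{main}]
The proof has three parts. The first treats monomials, the second the remaining polynomials, and the third combines them.\medskip

{\bf I.} For $f=tv^{k+1}$ we have
\begin{equation}\label{mono}
\varphi_f(r)^{-k}=r^{-k}-kt.
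\end{equation}
So a composition of time-one maps of monomials is algebraic.

\begin{Lm}[{\cite[Th.\,2.1]{B4}}, based on {\cite[Th.\,1.5]{Co}}]\label{cohen}
If $f_1,\dots,f_n\in v^2\Co[v]$, $n\ge1$, are nonzero monomials and consecutive ones have different degrees, then $\varphi_{f_n}\circ\cdots\circ\varphi_{f_1}\ne\id$.
\end{Lm}

The Abel equation requires only degrees $2$ and $3$. For these we give a short direct proof.

\begin{proof}[Proof for degrees $2$ and $3$]
In the coordinate $x=1/r$ the factors are alternately nontrivial translations and maps $x\mapsto\sqrt{x^2+q}$ with $q\ne0$. We may assume that there are $s\ge1$ factors of the second kind. Let $y_0:=x$, and let $y_j$ be the germ obtained after the $j$th of them. Then
\begin{equation}\label{tower}
y_j^2=(y_{j-1}+p_j)^2+q_j,\qquad 1\le j\le s,
\end{equation}
where all $q_j\neq0$, and $p_j\ne0$ for $j\ge2$. The whole composition is $y_s+{\rm const}$. It suffices to show that $L_j:=\Co(y_0,\dots,y_j)$ has degree $2$ over $L_{j-1}$ for all $j$, since then $y_s\notin\Co(x)$.

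Suppose this holds for $j<k$. Let $X\subset\Co^k$ be the affine curve defined by the first $k-1$ equations \eqref{tower}. Its coordinate ring is a free $\Co[y_0]$-module of rank $2^{k-1}=[L_{k-1}:L_0]$. Hence it embeds in $L_{k-1}$, and $X$ is irreducible with function field $L_{k-1}$.

Put $\xi_k:=0$. For $j=k,k-1,\dots,1$ we choose a solution $\xi_{j-1}$ of
\[
(\xi_{j-1}+p_j)^2=\xi_j^2-q_j
\]
in such a way that the right-hand side is never zero. It is nonzero for $j=k$. If it is nonzero for some $j\ge2$, then the two solutions are distinct and their sum is $-2p_j\ne0$. They have different squares, so one of them satisfies $\xi_{j-1}^2\ne q_{j-1}$, as required.

We obtain a point $(\xi_0,\dots,\xi_{k-1})\in X$ with $\xi_{j-1}+p_j\ne0$ for all $j\le k$. By the implicit function theorem, $X$ is smooth there with local coordinate $y_{k-1}$. The function $(y_{k-1}+p_k)^2+q_k$ has a simple zero at this point, so it is not a square in $L_{k-1}$.
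\end{proof}

{\bf II.} For nonzero $f\in v^2\Co[v]$ put $\omega_f:=dv/f(v)$. This form has no zeros in $\Co$, and it is preserved by the flow: $\omega_f(\varphi_f)=\omega_f(r)$.

\begin{Lm}\label{trans}
If $f$ is not a monomial, then $\omega_f$ is mixed and $\varphi_f$ is transcendental.
\end{Lm}
\begin{proof}
The exact part is nonzero, because $\omega_f$ has a multiple pole at $0$. Let $f$ have degree $e$ and $l\ge2$ distinct roots. If $\omega_f=dH$, then $H$ is finite at $\infty$ and has $e-l$ poles counted with multiplicity. But $H-H(\infty)$ vanishes at $\infty$ to order $e-1>e-l$, which is impossible. So $\omega_f$ is mixed.

If $\varphi_f$ were algebraic, \eqref{parts} would give $R\circ\varphi_f=R$ for the nonconstant function $R=R_{\omega_f}$. However, $\varphi_f(r)-r$ is $O(r^2)$ and is not identically zero, since its lowest term is that of $f(r)$. Hence
\[
R(\varphi_f(r))-R(r)=R'(r)\,(\varphi_f(r)-r)\,(1+o(1))\not\equiv0,
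\]
a contradiction.
\end{proof}

\begin{Lm}\label{rigid}
Suppose $f,g\in v^2\Co[v]$ are not monomials, and let $h$ be a composition, possibly empty, of time-one maps of monomials. If $\omega_g(h)/\omega_f(r)$ is constant, then $h=\id$ and $f/g$ is constant.
\end{Lm}
\begin{proof}
After rescaling $f$ we have $\omega_g(h)=\omega_f(r)$. By \eqref{parts}, the field $\Co(r)\cap\Co(h)$ contains the nonconstant functions $H:=H_{\omega_f}(r)$ and $R:=R_{\omega_f}(r)$. By L\"uroth's theorem this field is $\Co(w)$, where $w=p(r)=q(h)$ for some rational functions $p,q$. Since $\omega_f(r)=(1+1/R)\,dH$, there is a rational form $\theta$ with
\[
\omega_f=p^*\theta,\qquad \omega_g=q^*\theta .
\]
The form $\theta$ has a zero on the sphere. Otherwise it would be $c\,dw$ or $c\,dw/w$ in a suitable coordinate, and $\omega_f$ would not be mixed. After a M\"obius change of $w$, we may assume that $\theta$ vanishes at $w=\infty$. Then every pole of $p$ is a zero of $\omega_f$, so $p$ is a polynomial. The same holds for $q$.

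Let $r=v_0,v_1,\dots,v_l=h$ be the partial compositions in $h$. Let $S$ be the compact Riemann surface of the field $\Co(v_0,\dots,v_l)$, and denote divisors of zeros and poles on $S$ by $(\cdot)_0$ and $(\cdot)_\infty$. By \eqref{mono}, $(v_i)_0=(v_{i-1})_0$ for all $i$. Thus $(h)_0=(r)_0$, and so $(h)_\infty$ and $(r)_\infty$ have the same degree. The identity $p(r)=q(h)$ gives
\[
(\deg p)\,(r)_\infty=(\deg q)\,(h)_\infty .
\]
Hence $(h)_\infty=(r)_\infty$, and $h/r$ is constant. As $h'(0)=1$, we get $h=\id$ and then $\omega_g=\omega_f$.
\end{proof}

{\bf III.} If all $f_j$ are monomials, the theorem follows from part {\bf I}. Otherwise let $g_1,\dots,g_s$ be the terms of the sequence $f_1,\dots,f_n$ that are not monomials, in their order, and write
\[
W=h_s\circ\varphi_{g_s}\circ h_{s-1}\circ\cdots\circ h_1\circ\varphi_{g_1}\circ h_0 .
\]
Here each $h_j$ is a possibly empty composition of time-one maps of monomials. Put
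\[
u_1:=h_0(r),\qquad w_j:=\varphi_{g_j}(u_j),\qquad u_{j+1}:=h_j(w_j),\qquad \alpha_j=\beta_j:=\omega_{g_j}.
\]
All $u_j$ and $w_j$ are local coordinates at $0$. Condition (i) of Proposition \ref{chain} holds by Lemma \ref{trans}.

Suppose (ii) fails for some $j<s$. Since $h_j$ is algebraic, the ratio in (ii) must be constant. By Lemma \ref{rigid}, $h_j=\id$ and $g_j/g_{j+1}$ is constant. By Lemma \ref{cohen} the composition $h_j$ is empty. So $g_j$ and $g_{j+1}$ are adjacent in the original sequence, contrary to the hypothesis.

Proposition \ref{chain} now shows that $u_1$ and $w_s$ are algebraically independent. As $h_0$ and $h_s$ are algebraic, $r$ and $W(r)=h_s(w_s)$ are independent too. Thus $W$ is transcendental, and in particular $W\ne\id$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pl}]
Regard $\Gamma$ as a finite graph with straight edges meeting only at vertices, one of which is $0$. Let $\mathcal T$ be its universal covering tree, with a base vertex $o$ over $0$. For $p\in\mathcal T$ let $\gamma_p$ be the projection to $\Gamma$ of the geodesic from $o$ to $p$. Let $J_{i_1,\dots,i_k}(p)$ be the iterated integral \eqref{eq2} of the velocity of $\gamma_p$, and put $J_\emptyset:=1$. On every edge of $\mathcal T$ we have $dJ_{i_1,\dots,i_k}=J_{i_1,\dots,i_{k-1}}\,dx_{i_k}$, where $x_i$ are the coordinates of $\RR^N$.

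The lift $\hat A:[0,T]\to\mathcal T$ of $\tilde A$ starting at $o$ is Lipschitz, and
\[
\frac{d}{dt}J_{i_1,\dots,i_k}(\hat A(t))=J_{i_1,\dots,i_{k-1}}(\hat A(t))\,a_{i_k}(t)\quad\text{a.e.}
\]
Indeed, inside an edge this is the chain rule, and both sides vanish a.e.\ on the preimage of a vertex. By induction on $k$, we obtain $I_{i_1,\dots,i_k}(a)=J_{i_1,\dots,i_k}(p)$, where $p:=\hat A(T)$.

Condition (b) means that $p=o$. So (b) implies (c), and (c) implies (a). If $p\ne o$, then $P(a)$ is the first return map along the nonconstant polygonal path $\gamma_p$, which never backtracks. After merging consecutive segments with the same direction, we get a path whose consecutive segments are noncollinear. A segment with displacement $(b_1,\dots,b_N)$ has first return map $\varphi_f$ with $f=\sum_i b_iv^{i+1}$. Hence $P(a)\ne\id$ by Theorem \ref{main}, and so (a) implies (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{parabola}]
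In the coordinate $x=1/v$ the Abel equation reads
\begin{equation}\label{xeq}
x\,dx+(a_1x+a_2)\,dt=0.
\end{equation}
Along the parabola $(t,-t^2)$ we have $a_1=1$ and $a_2=-2t$. (Equations along such parabolas are explicitly solvable, cf.\ the local model in \cite{FRY}.) Direct differentiation shows that
\[
\Phi(x,t):=(x+2t)^2(x-t)=x^3+3tx^2-4t^3
\]
is a first integral.

For $s=1,2$ let $\ell_s$ be the loop that follows the parabola from $t=0$ to $t=s$, the chord to the point $t=-s$, and the parabola back to $t=0$. The chord acts by $x\mapsto x+2s$, and $\Phi(x+2s,-s)=\Phi(x,s)+4s^3$. Since $\Phi(x,0)=x^3$, the first return map along $\ell_s$ is $x^3\mapsto x^3+4s^3$. Therefore the loop $\ell_2\ell_1^{-8}$ gives a center, with piecewise affine coefficients. This center is not universal, because $\oint_{\ell_s}x_2^2\,dx_1=-\frac85s^5$ and hence $2I_{2,2,1}=-\frac85(32-8)\ne0$.
\end{proof}

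\subsection{Deformations and Polynomial Curves}
Both remaining proofs use the principle, taken from \cite{B6}, that each element of $\pi_1(\Gamma)$ imposes an analytic condition on the parameters of a family of curves. What has to be shown is that none of these conditions holds identically.

\begin{proof}[Proof of Theorem \ref{deform}]
Regard $0$ as a vertex of $\Gamma$, and let $e_1,\dots,e_m$ be the edges outside a spanning tree. If $m=0$, take $V=0$. Otherwise let $\Lambda$ be the union of the boundaries of $m$ triangles that have $0$ as a common vertex and are otherwise disjoint. We first construct a map $G\in C^\infty(\RR^2;\RR^2)$ with $G(0)=0$ and $G(\Gamma)\subset\Lambda$ which induces an isomorphism $\pi_1(\Gamma)\to\pi_1(\Lambda)$.

Let $\gamma_j:\RR\to\Lambda$ be a $C^\infty$ path that vanishes outside $[0,1]$ and runs once around the $j$th triangle, stopping to infinite order at the corners. Choose a closed arc $E_j$ in the interior of $e_j$, and a function $\psi_j\in C^\infty(\RR^2)$ equal to $0$ near one endpoint of $E_j$ and to $1$ near the other. The restriction of $\gamma_j\circ\psi_j$ to $E_j$ is supported in a compact set disjoint from the closure of $\Gamma\setminus E_j$. Let $\chi_j\in C^\infty(\RR^2)$ equal $1$ on this compact set and $0$ on $\Gamma\setminus E_j$. Then $G:=\sum_j\chi_j\cdot(\gamma_j\circ\psi_j)$ vanishes on $\Gamma\setminus\bigcup_jE_j$ and maps $E_j$ to a loop homotopic in $\Lambda$ to the $j$th triangle. So $G$ is as required.

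Fix a closed disk $B\supset\Gamma$. For each $g\in\pi_1(\Gamma)\setminus\{1\}$ choose a Lipschitz loop $\ell_g$ representing it. By Corollary \ref{pl} for $\Lambda$, there is an index $i(g)$ such that the functional
\[
Q_g(F):=c_{i(g)}\bigl((F\circ\ell_g)'\bigr),\qquad F\in C^1(B;\RR^2),
\]
does not vanish at $G$. By \eqref{eq2}, $Q_g$ is a continuous polynomial on $C^1(B;\RR^2)$, and it is unchanged when a constant is added to $F$.

Let $V_0$ be a compactly supported $C^\infty$ map equal to $G-I$ on $B$. For $s>0$ let $V_s$ be its convolution with the heat kernel at time $s$. Each $V_s$ is real analytic and bounded together with each of its derivatives. The map $s\mapsto V_s$ is real analytic from $(0,\infty)$ to $C^1(B;\RR^2)$, and it tends to $V_0$ as $s\to0$. So $s\mapsto Q_g(I+V_s)$ is an analytic function with a nonzero limit at $0$, and it has at most countably many zeros. As $\pi_1(\Gamma)$ is countable, we can fix $s$ with $Q_g(I+V_s)\ne0$ for all $g\ne1$. Put $V:=V_s-V_s(0)$.

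Each polynomial $\lambda\mapsto Q_g(I+\lambda V)$ is nonzero at $\lambda=1$, so the zeros of all these polynomials form a countable set. Let $\lambda$ lie outside this set and satisfy $|\lambda|\sup\|DV\|<1$. Then $I+\lambda V$ is a bi-Lipschitz analytic diffeomorphism fixing $0$, and $\hat P_{(I+\lambda V)(\Gamma)}$ is injective. By the criterion from the Introduction, the curve $(I+\lambda V)(\Gamma)$ is universal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
The path $\bigl(\tau^2,\ \tau\prod_{j=1}^m(\tau^2-j)\bigr)$, $|\tau|\le m+1$, is an immersion. Its only self-intersections are the transversal double points $\tau=\pm\sqrt j$. After a translation and an affine change of parameter it lies in $\mathcal O_{m,d}$, so this set is nonempty.\medskip

{\bf I.} We reduce the theorem to finding one complex example. Let $Z$ be the set of tuples $(\tilde A,s_1,t_1,\dots,s_m,t_m)$, where $\tilde A:\Co\to\Co^2$ is a polynomial map of degree at most $d$ with $\tilde A(0)=0$, the $2m$ numbers $s_j,t_j\in\Co$ are distinct, and $\tilde A(s_j)=\tilde A(t_j)$ for all $j$. Since $d\ge2m-1$, these linear conditions on $\tilde A$ are independent by Lagrange interpolation. So $Z$ is a vector bundle over the space of $2m$ distinct points of $\Co$, and hence a connected complex manifold.

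For $t\in\Co$ let $T_t$ be the germ $v(0)\mapsto v(t)$ defined by the Abel equation with coefficients $\tilde A'$. Its Taylor coefficients are polynomials in $t$ and in the coefficients of $\tilde A$. Put
\[
g_j:=T_{t_j}^{-1}\circ T_{s_j},\qquad 1\le j\le m.
\]
In part {\bf II} we find a point of $Z$ at which $g_1,\dots,g_m$ freely generate a free group. Consequently, for every word $\mathsf w\in F_m\setminus\{1\}$, some Taylor coefficient $Q_{\mathsf w}$ of $\mathsf w(g_1,\dots,g_m)-\id$ is a nonzero holomorphic function on $Z$.

A path in $\mathcal O_{m,d}$, together with the parameters of its double points, gives a point of $Z$. By transversality and the implicit function theorem, the coefficients of $\tilde A$ are holomorphic coordinates on $Z$ near this point, and the real values of these coordinates correspond to paths in $\mathcal O_{m,d}$. So near this point the real zeros of each $Q_{\mathsf w}$ form a closed nowhere dense set of measure zero.

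The fundamental group of $\tilde A([0,1])$ is freely generated by the loops that follow $\tilde A$ from $0$ to $s_j$ and return along $\tilde A$ from $t_j$ to $0$. Their first return maps are the $g_j$. Hence the image is universal whenever no $Q_{\mathsf w}$ vanishes. There are countably many words, and countably many of the above neighbourhoods cover $\mathcal O_{m,d}$, so the theorem follows.\medskip

{\bf II.} The example is Darboux integrable, as are the polynomial equations studied for another purpose in \cite{GGS, G}. Put
\[
\nu:=2m,\qquad \kappa:=-\frac{\nu+1}{\nu+2},\qquad b(t):=t+\kappa t^{\nu+1},
\]
and take
\[
\tilde A(t):=\Bigl(t^{\nu+1}-t,\ \frac{\kappa\, t^{\nu+2}}{\nu+2}+\frac{\kappa^2t^{2\nu+2}}{2\nu+2}\Bigr).
\]
This map has degree $4m+2$, and its derivative is $(a_1,a_2)=(-b'-\kappa t^\nu,\ \kappa t^\nu b)$. Let $\mu$ be the set of $\nu$th roots of unity. For $\zeta\in\mu$ we have $-\zeta\in\mu$ and $\tilde A(\zeta)=\tilde A(-\zeta)$. The $m$ pairs $\{\zeta,-\zeta\}$ thus define a point of $Z$.

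We work in the coordinate $x=1/v$. With $\xi:=x-b(t)$ and $y:=t/\xi$,
\begin{equation}\label{darboux}
\frac{d\xi}{\xi^{\nu+1}}-\frac{\kappa\,y^\nu dy}{1+y}
=\frac{x\,d\xi-\kappa t^\nu\xi\,dt}{\xi^{\nu+1}(\xi+t)}
=\frac{x\,dx+(a_1x+a_2)\,dt}{\xi^{\nu+1}(\xi+t)} .
\end{equation}
The left-hand side is the differential of a function holomorphic for large $x$. By \eqref{xeq}, this function is a first integral. Let $\omega_t$ be the restriction of \eqref{darboux} to the line where $t$ is fixed:
\[
\omega_t=\frac{x\,dx}{(x-b(t))^{\nu+1}(x-b(t)+t)} .
\]
Then the germ $T_t\circ T_s^{-1}$ pulls $\omega_t$ back to $\omega_s$. We need two properties of these forms for $s,t\in\mu$.

First, $\omega_t$ has exactly one multiple pole, of order $\nu+1$, at the point $b(t)=t/(\nu+2)$. Hence $\omega_t$ and $\omega_{-t}$ are not proportional.

Second, the left-hand side of \eqref{darboux} shows that the logarithmic part of $\omega_t$ is
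\[
-\kappa\,d\log\Bigl(1+\frac{t}{x-b(t)}\Bigr)\ne0 .
\]
So $\omega_t$ is mixed. It also follows that $\Theta:=T_t\circ T_s^{-1}$ is transcendental for $s\ne t$. Indeed, if $\Theta$ is algebraic, then by \eqref{parts} the functions
\[
1+\frac{t}{\Theta(x)-b(t)}\qquad\text{and}\qquad 1+\frac{s}{x-b(s)}
\]
are proportional. As $\Theta(x)=x+O(1)$ at infinity, they are equal, and comparing the terms of order $1/x$ gives $t=s$.

The germs $g_j^{\pm1}$ are exactly the germs $g_\zeta:=T_{-\zeta}^{-1}\circ T_\zeta$, $\zeta\in\mu$, and $g_{-\zeta}=g_\zeta^{-1}$. To prove freeness it suffices to consider a cyclically reduced word $g_{\zeta_n}\circ\cdots\circ g_{\zeta_1}$, $n\ge1$. For such a word $\zeta_j\ne-\zeta_{j-1}$ for $1\le j\le n$, where $\zeta_0:=\zeta_n$. It is conjugate by $T_{-\zeta_n}$ to
\[
\Theta_n\circ\cdots\circ\Theta_1,\qquad \Theta_j:=T_{\zeta_j}\circ T_{-\zeta_{j-1}}^{-1}.
\]
Apply Proposition \ref{chain} with
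\[
u_1:=1/r,\qquad w_j:=\Theta_j(u_j),\qquad u_{j+1}:=w_j,\qquad \alpha_j:=\omega_{-\zeta_{j-1}},\qquad \beta_j:=\omega_{\zeta_j}.
\]
The second property above gives condition (i), and the first gives (ii). Hence $u_1$ and $w_n$ are algebraically independent, and the word is not the identity. This completes the proof.
\end{proof}

\end{document}
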